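\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{iprop}[itheorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mn}{\mathfrak n}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\OSp}{\mathrm{OSp}}
\newcommand{\up}{{\wedge}}
\newcommand{\dn}{{\vee}}
\newcommand{\no}{{\circ}}
\newcommand{\cro}{{\times}}
\newcommand{\st}{{*}}
\newcommand{\zz}{\mathsf z}
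\newcommand{\bv}{\mathbf v}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\defe}{def}
\DeclareMathOperator{\pr}{pr}

\title[The dimension formula for $\OSp(r|2n)$]{A short proof of the dimension formula for projective $\OSp(r|2n)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ehrig and Stroppel express the dimension of the space of homomorphisms between two indecomposable projective $\OSp(r|2n)$-modules as a number of orientations of a circle diagram. We prove their formula for all $r$ and $n$, starting from the classification of highest weights. The poles of one rational function show how to build every projective module by translation. Taking characters on both components of the group then turns the formula into a scalar product, which factors over the components of the circle diagram.
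\end{abstract}

\maketitle

\renewcommand\thesection{\Roman{section}}
\section{Introduction}

We work over $\mathbb C$. Let $V$ be a superspace of dimension $(r|2n)$ with a non-degenerate even supersymmetric form, and let $G=\OSp(r|2n)$ be its supergroup of isometries. Let $\cF$ be the category of finite-dimensional $G$-modules on which $-1\in\mathrm{Sp}(2n)$ acts as the parity operator. Its simple objects $L(\la)$ are indexed by a set $X^+(G)$ of hook partitions with signs, and they have projective covers $P(\la)$. This paper gives a short computation of the Cartan matrix of $\cF$.

\subsection*{The dimension formula}
Each $\la\in X^+(G)$ has a cup diagram $\underline\la$, made of cups and rays, some of them dotted, and of symbols $\no,\cro$ which form its \emph{core}. Two diagrams with the same core can be glued to a circle diagram $\underline\la\overline\mu$. The definitions are in Section~\ref{sec:diag}. The following is the main theorem proved by Ehrig and Stroppel in \cite{ES1}.

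\begin{itheorem}[{\cite[Theorems A, 5.1 and 7.4]{ES1}}]\label{A}
Let $r,n\geq0$ and $\la,\mu\in X^+(G)$. If $\la$ and $\mu$ have the same core and all lines of $\underline\la\overline\mu$ are propagating, then $\dim\Hom_\cF(P(\la),P(\mu))$ is the number of orientations of $\underline\la\overline\mu$. In all other cases $\Hom_\cF(P(\la),P(\mu))=0$.
\end{itheorem}

Ehrig and Stroppel also announce a description of the composition of these homomorphisms, \cite[Theorem B]{ES1}. That statement is proved in their sequel \cite{ES2}, and we do not reprove it.

\subsection*{The idea of the proof}
We record the character of a module $M$ on both components of $G$ and multiply each by its Weyl denominator. For projective $M$ the result $\chi(M)$ lies in a Euclidean space with an orthonormal basis of words. A cup diagram defines a vector $\bv(\la)$ in the same space: a ray contributes the letter $\mathbf0$, a cup contributes $\mathbf{01}+\mathbf{10}$, and a dotted cup contributes $\mathbf{01}-\mathbf{10}$.

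\begin{iprop}\label{B}
Let $r\geq2$ and $n\geq1$. For $\la,\mu\in X^+(G)$ we have
\[
\chi(P(\la))=\bv(\la)\qquad\text{and}\qquad\dim\Hom_\cF(P(\la),P(\mu))=\langle\bv(\la),\bv(\mu)\rangle .
\]
\end{iprop}

The scalar product can be evaluated one component of $\underline\la\overline\mu$ at a time, and this gives Theorem~\ref{A}. Proposition~\ref{B} follows by induction on the number of cups, because the modules $P(\la)$ and the vectors $\bv(\la)$ obey the same four translation rules. The delicate rule is the one which creates a cup, where we must know that a translate of a simple module does not split. We read this off from a \emph{double pole} in the partial trace of the resolvent of the Casimir operator.

Beyond elementary highest weight theory, we use only the list of dominant weights and the existence of projective covers.

\subsection*{Earlier work}
We know of two routes to Theorem~\ref{A}. One deduces it from the description of the whole endomorphism algebra in \cite{ES2}, which goes through Brauer algebras; see \cite{HNS} for an account. The other is the proof in \cite{ES1}. Ours differs from the latter in three ways.
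\begin{itemize}
\item The input of \cite{ES1} is the BGG reciprocity and the alternating multiplicity formulas of Gruson and Serganova \cite{GS1,GS2}. We assume neither, and we use no cohomology of flag supervarieties.
\item In \cite[Sections 6 and 7]{ES1} two diagram calculi are matched box by box, and the cancellations in an alternating sum are then analysed. We use a single calculus. The scalar product is needed only up to sign, since it is a dimension.
\item For even $r$, the passage from the identity component to $G$ depends on \cite[Lemmas 2.17 and 7.5]{ES1}, whose proofs use Brauer algebras and are deferred to the sequel. Here the character on the second component does this work.
\end{itemize}

Several of our ideas are borrowed. Reaching all projectives from typical ones, and following their characters in a Fock space, is Brundan's method \cite{Br}. It was adapted to the identity component of $G$ in \cite{GS2}, which is the work closest to ours; on that component Proposition~\ref{B} is a form of their result. The translation rules are known, see \cite{GS2,HNS}. The trace formula of Section~\ref{sec:cas} is the orthosymplectic version of a formula of Perelomov and Popov \cite{PP}, see \cite{Sch} and \cite[Appendix A]{KY}. We write it in Nazarov's form \cite{Na} and include a proof. Extracting information on translation functors from the poles of such a series is familiar from categorification \cite{BSW1,BSW2}. Characters on a non-identity component go back to Jantzen \cite{Ja}, and reading cups as tensors is the usual Temperley--Lieb calculus, as in \cite{FK}.

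\section{An illustrating example: $\OSp(2|2)$}

The principal block has two simple modules of dimension one, with labels $\la_0^\pm$, and for each $a\geq1$ a simple module $L(\la_a)$ with highest weights $(\pm a|a)$. The diagram with index $a\geq0$ has a single cup, joining the vertices $a$ and $a+1$. Only $\la_0^-$ has dots, one on its cup and one on its first ray.

The module $V$ is simple and projective. For the operator $X$ on $V\otimes V$ defined in Section~\ref{sec:cas} one finds
\[
\str_V(u-X)^{-1}=-\frac1{(u-\frac12)^2}+\frac{1}{2u-1}-\frac1{2u+3}.
\]
Because of the double pole, the generalised $\frac12$-eigenspace $S^2V$ is not semisimple. It is $P(\la_0^+)$, and the other projectives arise similarly. If $E_a$ is the word with $\mathbf1$ at $a$ and $\mathbf0$ elsewhere, then
\[
\bv(\la_0^\pm)=E_1\pm E_0,\qquad \bv(\la_a)=E_{a+1}+E_a\quad(a\geq1).
\]
The Gram matrix has $2$ on the diagonal and $1$ along the edges of the graph $\mathrm D_\infty$. The vector $E_0$ comes from the second component of $G$. It is what separates $P(\la_0^+)$ from $P(\la_0^-)$.

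\renewcommand\thesection{\arabic{section}}
\setcounter{section}{0}

\section{Finite-dimensional representations}

Write $r=2m+2p_0$ with $m\in\mZ$ and $p_0\in\{0,\frac12\}$, and put $\delta=r-2n$. If $mn=0$, then $\cF$ is semisimple and the diagrams have no cups. Theorem~\ref{A} then says only that different labels have different diagrams, which is clear. \emph{From now on $m,n\geq1$.}

\subsection{Conventions}
Let $\mg=\mathfrak{osp}(r|2n)$. Let $T$ be the diagonal torus, with the usual orthogonal basis of weights, $(\eps_i,\eps_i)=1$ and $(\delta_j,\delta_j)=-1$. Choose a weight basis $v_1,\dots,v_{r+2n}$ of $V$ whose weights satisfy $\gamma_{j'}=-\gamma_j$, where $j'=r+2n+1-j$. As in \cite{GS1,ES1}, let $\gamma_1,\dots,\gamma_{m+n}$ be the shuffle of the $\eps_i$ and the $\delta_j$ which ends in the longest possible alternating string, namely $\dots,\eps_m,\delta_n$ for odd $r$ and $\dots,\delta_n,\eps_m$ for even $r$. This order fixes a triangular decomposition $\mg=\mn^-\oplus\mathfrak h\oplus\mn$ and the Weyl vector $\rho$. The \emph{height} is the linear function on weights with value $1$ on all simple roots. The vectors in the space $M^\mn$ of $\mn$-invariants of a module $M$ are called \emph{singular}.

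Let $\sigma\in\mathrm O(r)$ be the reflection which negates the middle basis vector for odd $r$, exchanges the two middle basis vectors for even $r$, and fixes the others. It represents the second component of $G$ and preserves $\mn$, $\rho$ and the height. Put $H=T\rtimes\langle\sigma\rangle$. The category $\cF$ has projective covers, see \cite{Se}.

\subsection{Hook partitions}
A simple module $L\in\cF$ is determined by the irreducible $H$-module $L^\mn\cong L/\mn^-L$. A \emph{hook partition} is a partition $\la$ with $\la_{n+1}\leq m$. Define $\wt(\la)$ by $\wt(\la)+\rho=\sum a_i\eps_i+\sum b_j\delta_j$, where
\begin{equation}\label{ab}
a_i=\max\{\la^t_i-i+\tfrac\delta2,\,-p_0\},\qquad b_j=\max\{\la_j-j-\tfrac\delta2+1,\,p_0\}.
\end{equation}
Thus the $\delta_j$-coordinate of $\wt(\la)$ counts the boxes of row $j$ in the columns $i\geq j+\frac\delta2$, and the $\eps_i$-coordinate counts the remaining boxes of column $i$. In particular, if $\wt(\mu)-\wt(\la)$ is a non-zero weight of $V$, then $\la$ and $\mu$ differ by one box.

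We use the classification of dominant weights \cite{Ka} in the following form, see \cite[Corollary 3]{GS1} and \cite[Chapter 2]{CW}: \emph{the highest weights of the simple modules for the identity component of $G$ are the weights $\wt(\la)$ and $\sigma\wt(\la)$, for hook partitions $\la$.} These two weights differ exactly when $r$ is even and $\la_{n+1}=m$. In that case $\la$ gives one simple $G$-module, with $\dim L^\mn=2$. Otherwise it gives two, distinguished by the \emph{sign} $\kappa=\pm1$ by which $\sigma$ acts on the line $L^\mn$. So $X^+(G)$ is the set of hook partitions, equipped with a sign in the second case. We denote a label and its partition by the same letter.

\subsection{A criterion for semisimplicity}
Every semisimple element of $\mathrm O(r)\times\mathrm{Sp}(2n)$ is conjugate to its inverse. Hence a simple module $L$ and its dual are isomorphic over this group. Comparing their weight spaces of maximal height gives $L\cong L^*$.

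\begin{lemma}\label{ss}
Let $M\in\cF$.
\begin{enumerate}
\item The singular weight vectors of smallest height lie in the socle of $M$.
\item If $M\cong M^*$ and all singular vectors lie in the socle, then $M$ is semisimple.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Such a vector $v$ generates a simple $\mg$-module, since a proper non-zero submodule of $U(\mg)v$ would contain a singular vector of smaller height. So $U(\mg)v+\sigma U(\mg)v$ is semisimple over $\mg$, and hence over $G$ by averaging.

(2) The socle and the head of $M$ are isomorphic. This remains true after splitting off all simple summands, so we may assume that the socle lies in the radical. If $M\neq0$, a weight space of maximal height consists of singular vectors and thus lies in the socle. Its weight then occurs in the socle but not in the head, a contradiction.
\end{proof}

\section{Diagrammatics}\label{sec:diag}

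\subsection{Diagrammatic weights}
The \emph{vertices} are the numbers $p\in p_0+\mZ_{\geq0}$. For a partition $\la$ put $S(\la)=\{\frac\delta2+j-\la_j-1\mid j\geq1\}$. The complement of this set in $p_0+\mZ$ is $\{\la_i^t-i+\frac\delta2\mid i\geq1\}$. Label a vertex $p>0$ by $\no$, $\up$, $\dn$ or $\cro$ according as $S(\la)\cap\{p,-p\}$ is $\varnothing$, $\{p\}$, $\{-p\}$ or $\{p,-p\}$. For even $r$, label $0$ by $\Diamond$ if $0\in S(\la)$ and by $\no$ otherwise. Almost all labels are $\up$. The \emph{core} of $\la$ is the pattern of the symbols $\no$ and $\cro$. We encode it by setting $\omega_p=1$ at $\no$, $\omega_p=-1$ at $\cro$, and $\omega_p=0$ elsewhere.

Adding or removing a box replaces one element $s\in S(\la)$ by $s'=s\pm1$. For $\la,\mu\in X^+(G)$ we write $\la\xrightarrow{t}\mu$ if $\mu$ arises from $\la$ in this way with $2t=s^2-s'^2$, and if the signs agree whenever both are defined. An arrow with $t=p+\frac12$ changes only the labels at $p,p+1$. With $\st\in\{\up,\dn\}$, the possibilities are
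\begin{equation}\label{arrows}
\begin{array}{lllll}
p>0:&\no\st\to\st\no,&\st\cro\to\cro\st,&\no\cro\to\dn\up\text{ or }\up\dn,&\dn\up\text{ or }\up\dn\to\cro\no;\\[2pt]
p=0:&\no\st\to\Diamond\no,&&\no\cro\to\Diamond\up\text{ or }\Diamond\dn.
\end{array}
\end{equation}
Of the two arrows starting at $\no\cro$, the first removes a box and the second adds one. Reversing an arrow changes $t$ to $-t$. An arrow with $t=0$ exchanges $\up$ and $\dn$ at the vertex $\frac12$. The effect of an arrow on $\omega$ depends only on $t$.

We have $\sum_p\omega_p=m-n$, since this holds for the empty partition and is preserved by arrows. The hook condition says that $S(\la)$ has at most $n$ negative elements. If we put
\[
\defe(\la)=n-\#\cro=m-\#\no,\qquad \tail(\la)=\defe(\la)-\#\dn,
\]
it reads $\tail(\la)\geq0$. The labels without a sign are those which contain $\Diamond$ and have tail zero.

\subsection{Cup diagrams and circle diagrams}

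\begin{definition}\label{cups}
The \emph{cup diagram} $\underline\la$ of $\la\in X^+(G)$ consists of the core of $\la$ and of the following non-crossing arcs, drawn below the vertices.
\begin{enumerate}
\item Repeatedly join a pair $\dn\up$ by a cup, if only core symbols and vertices already joined lie in between.
\item Read $\Diamond$ as $\up$. Join the first $2\tail(\la)$ remaining $\up$'s in consecutive pairs by dotted cups.
\item Attach rays to all other $\up$'s. Put a dot on the leftmost ray if $\la$ has sign $-1$.
\item If the vertex $0$ lies on a cup and the total number of dots is odd, erase the dot on that cup.
\end{enumerate}
Put $\pi(\la)=(-1)^{\#\text{dots}}$. There are $\defe(\la)$ cups, and $\pi(\la)=1$ whenever $\Diamond$ occurs.
\end{definition}

If $\la$ and $\mu$ have the same core, then $\underline\la\overline\mu$ is obtained by placing the mirror image of $\underline\mu$ on top of $\underline\la$. Mirrored cups are called caps. The components are circles and lines, and a line is \emph{propagating} if it runs from the bottom to the top. An \emph{orientation} labels the non-core vertices by $\up$ and $\dn$, subject to two conditions. The ends of a cup or cap have equal labels if and only if it is dotted, and a ray has label $\up$ if and only if it is dotted. (In \cite{ES1} the label at $0$ is then displayed as $\Diamond$.)

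\begin{lemma}\label{count}
Suppose that all lines of $\underline\la\overline\mu$ are propagating and that there are $c$ circles. The number of orientations is $2^c$ if $\pi(\la)=\pi(\mu)$ and each circle has an even number of dots. Otherwise it is zero.
\end{lemma}

\begin{proof}
A component can be oriented exactly when it has an even number of dots. A circle then has two orientations, and a line has one. Every dot can be reached from the far left without crossing an arc, so only the leftmost line can carry dots. If all circles are even, this line is even exactly when $\pi(\la)=\pi(\mu)$.
\end{proof}

\begin{remark}
Definition~\ref{cups} differs from \cite[Definitions 4.6 and 4.8]{ES1} by a normalisation. For a fixed core, one passes between the two by toggling the dot on the leftmost ray in all diagrams or in none, and likewise the dot on the arc at $0$. By Lemma~\ref{count} this does not affect Theorem~\ref{A}.

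For odd $r$, the sign used in \cite{ES1} is the scalar $\kappa(-1)^{|\la|}$ by which $-\mathrm{id}$ acts, and for a fixed core it is recorded by the parity of the number of dots. Our $\pi(\la)$ records it as well: changing $\up$ to $\dn$ at $p$ changes the tail by one and $|\la|$ by the odd number $2p$. For even $r$, a suitable choice of signs is asserted to exist in \cite[Lemma 2.17]{ES1}. Our proof shows that $\kappa$ is such a choice.
\end{remark}

\section{The Casimir operator}\label{sec:cas}

Let $C$ be the Casimir element which acts by $(\nu,\nu)-(\rho,\rho)$ on modules of highest weight $\nu-\rho$. For any module $M$ consider the endomorphism $X=\frac12(C_{M\otimes V}-C_M\otimes1)$ of $M\otimes V$. For $M\in\cF$ let $\theta_tM$ be its generalised $t$-eigenspace. Thus $\theta_t$ is the summand of $-\otimes V$ which raises the generalised eigenvalue of $C$ by $2t$. Since $V\cong V^*$, the exact functors $\theta_t$ and $\theta_{-t}$ are biadjoint, and so they preserve projectives. If $L$ is simple, then $\theta_tL$ is a generalised eigenspace of $C$ on the self-dual module $L\otimes V$, and is therefore self-dual.

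Expand the partial supertrace $\str_V(u-X)^{-1}$ in powers of $u^{-1}$. Its coefficients are natural endomorphisms of $M$. For $\nu=\sum a_i\eps_i+\sum b_j\delta_j$ put
\[
\Phi_\nu(u)=\prod_{i=1}^m(u^2-a_i^2)\Big/\prod_{j=1}^n(u^2-b_j^2).
\]

\begin{prop}\label{PP}
On a highest weight $\mg$-module $M$ of highest weight $\nu-\rho$ we have
\begin{equation}\label{trace}
\str_V(u-X)^{-1}=\Big(1-\frac{(-1)^r}{2u}\Big)\frac{\Phi_\nu(u+\frac12)}{\Phi_\nu(u-\frac12)}-1+\frac1{2u}.
\end{equation}
\end{prop}

\begin{proof}
We may assume that the highest weight vector $v$ is even. The map $\iota\colon V\to M\otimes V$, $w\mapsto v\otimes w$, commutes with $\mn$, and the projection $\pr\colon M\otimes V\to(M/\mn^-M)\otimes V=V$ commutes with $\mn^-$. The operator $R=\pr\circ(u-X)^{-1}\circ\iota$ is diagonal, say $Rv_j=R_jv_j$. We have to compute $\sum_js_jR_j$, where $s_j=(-1)^{|v_j|}$.

For each positive root $\alpha$ choose root vectors $e_\alpha,f_\alpha$ such that $[e_\alpha,f_\alpha]$ acts on weight $\gamma$ by $(\alpha,\gamma)$. On the weight space containing $\iota(v_j)$ we have
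\[
X=t_j+\sum_\alpha f_\alpha e_\alpha,\qquad\text{where } t_j=(\nu,\gamma_j)+\half(\gamma_j,\gamma_j).
\]
Since $X$ commutes with $\mg$, this gives $(u-t_j)Rv_j=v_j+\sum_\alpha f_\alpha Re_\alpha v_j$.

Let $l<j$ and $\alpha=\gamma_l-\gamma_j$. Evaluating $[e_\alpha,f_\alpha]$ on $v_l$, or on $v_j$ if $\gamma_l=0$, shows that $f_\alpha e_\alpha v_j=s_lv_j$ for $l\neq j'$. For $l=j'$ the coefficient is $s_l-1$: it is $-2$ if $v_l$ is odd, and $\alpha$ is not a root if $v_l$ is even. With $Y_j=1+\sum_{l\leq j}s_lR_l$ we obtain
\[
(u-t_j)R_j=Y_{j-1}\quad(j\leq j'),\qquad\quad (u-t_{j'})R_{j'}=Y_{j'-1}-R_j\quad(j<j').
\]
For $j<j'$ we have $t_j+t_{j'}=s_j$, and hence $(u+t_j)(u+t_{j'})-(u-t_j)(u-t_{j'})=2s_ju$. So these equations become
\[
Y_j=\frac{u+t_{j'}}{u-t_j}\,Y_{j-1},\qquad Y_{j'}-\frac{Y_{j-1}}{2u}=\frac{u+t_j}{u-t_{j'}}\Big(Y_{j'-1}-\frac{Y_j}{2u}\Big).
\]
Therefore $Z_j=Y_{j'}/Y_{j-1}-\frac1{2u}$ satisfies
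\[
Z_j=\frac{(u+t_j)(u+t_{j'})}{(u-t_j)(u-t_{j'})}\,Z_{j+1}\quad(j\leq m+n),\qquad Z_{m+n+1}=1-\frac{(-1)^r}{2u}.
\]
The pairs $\{t_j,t_{j'}\}$ are the $\{\frac12\pm a_i\}$ and the $\{-\frac12\pm b_i\}$. As $Z_1=1+\sum_js_jR_j-\frac1{2u}$, the formula follows.
\end{proof}

For $\nu=\wt(\la)+\rho$ we have
\begin{equation}\label{core}
\Phi_\nu(u)=\prod_p(u^2-p^2)^{\omega_p},\qquad\text{and so}\qquad(\nu,\nu)=\sum_p\omega_p\,p^2 .
\end{equation}
Indeed, by \eqref{ab} a vertex $p>p_0$ occurs among the $a_i$ if and only if $p\notin S(\la)$, and among the $b_j$ if and only if $-p\in S(\la)$, in each case once. The exponent at $p_0$ is then forced by $\sum\omega_p=m-n$.

The function \eqref{trace} determines $\Phi_\nu$, because a periodic rational function is constant. Hence \emph{$\cF$ is a direct sum of subcategories indexed by cores}.

\begin{corollary}\label{poles}
Let $\la\in X^+(G)$.
\begin{enumerate}
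\item If $\la$ has $\no\cro$ at $p,p+1$, then $\theta_{p+\frac12}L(\la)$ is not semisimple.
\item Let $\la\xrightarrow{t}\mu$ be an arrow which exchanges $\st$ with a core symbol at positive vertices, or has the form $\no\st\to\Diamond\no$, or has $t=0$. Then $\theta_tL(\la)\neq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
If \eqref{trace} has a pole of order $e$ at $t$, then $(X-t)^{e-1}\neq0$ on $\theta_tL(\la)$. By \eqref{core}, for $p>0$ the order of the pole at $\pm(p+\frac12)$ is $\pm(\omega_p-\omega_{p+1})$, whenever this number is positive. For even $r$ the order at $\frac12$ is likewise $2\omega_0-1-\omega_1$. For odd $r$ and $\omega_{1/2}=0$ the residue at $0$ is $1$. So there is a simple pole in (2) and a double pole in (1). In case (1), $C$ does not act semisimply.
\end{proof}

\section{Translation of projective modules}

\begin{lemma}\label{branch}
The $H$-module $(\theta_tL(\la))^\mn$ is a multiplicity-free sum of modules $L(\mu)^\mn$. For each $\mu$ which occurs, one of the following holds:
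\begin{itemize}
\item there is an arrow $\la\xrightarrow{t}\mu$;
\item $t=0$, no arrow with $t=0$ starts at $\la$, and $\mu$ has the same partition as $\la$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $L=L(\la)$. An irreducible $H$-module of singular vectors generates a submodule with some simple quotient $L(\mu)$, so it is isomorphic to $L(\mu)^\mn$. A singular vector of $L\otimes V$ is an $\mn$-homomorphism $L^*\to V$, and $L^*$ is generated over $\mn$ by its lowest weight vectors. Hence the projection
\begin{equation}\label{lead}
(L\otimes V)^\mn\longrightarrow(L/\mn^-L)\otimes V
\end{equation}
is an injective map of $H$-modules. The weight spaces of the target are lines, with one exception: if $r$ is even and $a_m=1$, the weight $\wt(\la)-\eps_m$ occurs twice, and $\sigma$ has both eigenvalues on this space. So the target is multiplicity-free, and $\wt(\mu)=\wt(\la)+\gamma_j$ for some $j$.

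Suppose that $\gamma_j\neq0$. Then $\la$ and $\mu$ differ by a box, and \eqref{core} gives $2t=s^2-s'^2$. If both labels have a sign, then $\sigma v_j=v_j$, so the signs agree. Thus $\la\xrightarrow{t}\mu$.

Suppose that $\gamma_j=0$. Then $r$ is odd, $t=0$, and $\delta_n$ is a simple root. By \eqref{lead}, the singular vector has a non-zero component $v\otimes v_j$ with $v\in L^\mn$. Applying $e_{\delta_n}$ produces the term $\pm v\otimes e_{\delta_n}v_j$, which can cancel only if $\wt(\la)-\delta_n$ is a weight of $L$. This requires $(\wt(\la),\delta_n)\neq0$, that is, $b_n>\frac12$. Then $S(\la)$ has $n$ elements smaller than $-\frac12$, and the hook condition rules out an arrow with $t=0$.
\end{proof}

In the next statement we display only the labels which change. All other labels, and the sign if there is one, are the same on both sides.

\begin{prop}\label{rules}
The following translation rules hold.
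\begin{enumerate}
\item[(a)] $\theta_tP(\la)\cong P(\mu)$ if $\la\xrightarrow{t}\mu$ exchanges $\st$ with a core symbol at positive vertices.
\item[(b)] At the vertices $p,p+1$ we have $\theta_{p+\frac12}P(\no\cro)\cong P(\dn\up)$ for $p>0$, and $\theta_{\frac12}P(\no\cro)\cong P(\Diamond\up)$ for $p=0$.
\item[(c)] At the vertex $\frac12$ we have $\theta_0P(\dn)\cong P(\up)$.
\item[(d)] At the vertices $0,1$ we have $\theta_{-\frac12}P(\Diamond\no)\cong P(\no\up)\oplus P(\no\dn)$, provided that $\Diamond$ lies on a cup.
\end{enumerate}
\end{prop}

\begin{proof}
Write the left hand side as $\theta_tP(\la)$. By adjunction, $P(\mu)$ occurs in it with multiplicity $d_\mu=[\theta_{-t}L(\mu):L(\la)]$. Each non-zero core component of $\theta_{-t}L(\mu)$ contains a singular vector. So by Lemma~\ref{branch}, $d_\mu=0$ unless $\mu$ has the core shown on the right hand side.

Let $\mu$ have this core. By \eqref{arrows} and Lemma~\ref{branch}, at most one partition occurs in $(\theta_{-t}L(\mu))^\mn$. Hence $\theta_{-t}L(\mu)$ is semisimple by Lemma~\ref{ss}, and
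\begin{equation}\label{dmu}
d_\mu=\dim\Hom(\theta_{-t}L(\mu),L(\la))=\dim\Hom(L(\mu),\theta_tL(\la)).
\end{equation}
By Lemma~\ref{branch} again, $d_\mu\leq1$, and $d_\mu=0$ unless $\la\xrightarrow{t}\mu$.

In cases (a), (c) and (d), let $\la\xrightarrow{t}\mu$. Then $\theta_{-t}L(\mu)\neq0$ by Corollary~\ref{poles}(2), applied to the reverse arrow. Its only possible summand is $L(\la)$, so $d_\mu=1$.

In case (b) there are two arrows $\la\xrightarrow{t}\mu^\pm$, where $\mu^+$ has one box more than $\la$ and $\mu^-$ has one box less. The module $M=\theta_tL(\la)$ is not semisimple by Corollary~\ref{poles}(1). By Lemma~\ref{ss}, its singular vectors of type $\mu^-$ lie in the socle, but not all of its singular vectors do. Since $M^\mn$ is multiplicity-free, $L(\mu^+)$ is not a submodule of $M$. So the socle of $M$ is $L(\mu^-)$, and \eqref{dmu} gives the claim.
\end{proof}

\section{Characters and the counting formula}

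\subsection{Characters on both components}
For $g\in\{1,\sigma\}$ put $\ch_gM=\sum_\eta\operatorname{tr}(g|M_\eta)e^\eta$, where $\eta$ runs over the weights fixed by $g$. Write $x_i=e^{\eps_i}$ and $y_j=e^{\delta_j}$, and abbreviate $\bar x=x+x^{-1}$. \emph{For even $r$ and $g=\sigma$ the variable $x_m$ does not occur, and $i$ runs only up to $m-1$.} The characters $\ch_gM$ are multiplicative. For $M\in\cF$ they are invariant under permutations and inversions of the $x_i$ and of the $y_j$. We have
\[
\ch_gV=\sum_i\bar x_i+\sum_j\bar y_j+2p_0\det g .
\]

Define $D_g$ by $\ch_gU(\mn^-)=e^\rho/D_g$. For odd $r$, the element $\sigma$ negates the root vectors of weights $\pm\eps_i$ and $\pm\delta_j$. For even $r$, it exchanges those of weights $\gamma+\eps_m$ and $\gamma-\eps_m$. It fixes all the others. So the PBW theorem gives
\[
D_g=\frac{\prod_{i<k}(\bar x_i-\bar x_k)\prod_{j<l}(\bar y_j-\bar y_l)}{\prod_{i,j}(\bar x_i+\bar y_j)}\ \prod_i\phi(x_i)\prod_j\psi(y_j),
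\]
with $\phi$ and $\psi$ as in the table below. The signs $\xi,\zeta$ are defined by $\phi(x^{-1})=\xi\phi(x)$ and $\psi(y^{-1})=\zeta\psi(y)$, and $k_g$ is a normalising constant used later.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cc|cc|cc|c}
r&g&\phi(x)&\psi(y)&\xi&\zeta&k_g\\\hline
\text{odd}&1&x^{1/2}-x^{-1/2}&y^{1/2}-y^{-1/2}&-&-&\sqrt2\\
\text{odd}&\sigma&x^{1/2}+x^{-1/2}&y^{1/2}+y^{-1/2}&+&+&\sqrt2\\
\text{even}&1&1&y-y^{-1}&+&-&1\\
\text{even}&\sigma&x-x^{-1}&1&-&+&\sqrt2
\end{array}
\]
We expand $D_g\ch_gM$ as a series in the direction of decreasing height.

\begin{lemma}\label{support}
If $e^\nu$ occurs in $D_g\ch_gL(\la)$, then $\Phi_\nu=\Phi_{\wt(\la)+\rho}$.
\end{lemma}

\begin{proof}
For an irreducible $H$-module $\Lambda$ consider the Verma module $U(\mg)\otimes_{U(\mathfrak h\oplus\mn)}\Lambda$, with its action of $H$. Its character is $e^\rho\ch_g\Lambda/D_g$. Its simple quotient occurs once, and its other composition factors have highest weights of smaller height. By Proposition~\ref{PP} they all have the same function $\Phi$. Inverting this unitriangular relation expresses $\ch_gL(\la)$ as a possibly infinite combination of Verma characters with that same $\Phi$.
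\end{proof}

Call $M\in\cF$ \emph{Laurent} if both series $D_g\ch_gM$ are finite sums. Let $\cE_g$ be the space of real Laurent polynomials with exponents in $p_0+\mZ$ which transform like $D_g$ under permutations and inversions of the $x_i$ and of the $y_j$. For a Laurent module $M$ put
\[
\chi(M)=(D_1\ch_1M,\ D_\sigma\ch_\sigma M)\in\cE=\cE_1\oplus\cE_\sigma .
\]
Let $\Theta_t$ be the operator on $\cE_g$ which multiplies each $e^\nu$ by $\ch_gV$ and keeps the terms $e^{\nu'}$ with $(\nu',\nu')=(\nu,\nu)+2t$. The function $\Phi_\nu$ determines $(\nu,\nu)$. So Lemma~\ref{support} shows that, for Laurent $M$, the core components of $M$ and the modules $\theta_tM$ are Laurent, and
\begin{equation}\label{intertwine}
\chi(\theta_tM)=\Theta_t\chi(M).
\end{equation}

\subsection{Cup diagrams as vectors}
Put $[x]^\pm_p=x^p\pm x^{-p}$ for $p>0$, and $[x]_0^+=\sqrt2$. The space $\cE_g$ has the basis
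\[
E^g_{A,B}=k_g\det\big([x_i]^\xi_a\big)_{i,\,a\in A}\ \det\big([y_j]^\zeta_b\big)_{j,\,b\in B}.
\]
Here $A$ and $B$ are sets of vertices of the appropriate sizes, listed in decreasing order, with $0\notin A$ if $\xi=-$ and $0\notin B$ if $\zeta=-$. We declare all these vectors to be orthonormal in $\cE$.

Multiplying the determinants by $\sum\bar x_i$ and $\sum\bar y_j$, one column at a time, gives the following description of the $\Theta_t$. The operator $\Theta_{p+\frac12}$ is the sum of two moves: replace $p\in A$ by $p+1$, or replace $p+1\in B$ by $p$. A move gives zero if the new entry is already present or is forbidden. Otherwise its coefficient is $1$ for $p>0$ and $\sqrt2$ for $p=0$. The operator $\Theta_{-t}$ is the transpose of $\Theta_t$. For odd $r$,
\[
\Theta_0E^g_{A,B}=\det g\cdot\big(1-|A\cap\{\half\}|-|B\cap\{\half\}|\big)E^g_{A,B}.
\]

We write $E^g_{A,B}$ as a word. At a vertex $p>0$ put $\mathbf0$, $\no$, $\cro$ or $\mathbf1$ according as $p$ lies in neither set, in $A$ only, in $B$ only, or in both. For odd $r$ add an initial letter $\zz_g$. For even $r$ the letter at the vertex $0$ is
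\[
\text{for }g=1:\ \begin{cases}\zz_1&\text{if }0\in A,\\ \mathbf0&\text{if }0\notin A,\end{cases}
\qquad\qquad
\text{for }g=\sigma:\ \begin{cases}\mathbf1&\text{if }0\in B,\\ \zz_\sigma&\text{if }0\notin B.\end{cases}
\]
Extend this notation multilinearly and put $\zz_\pm=(\zz_1\pm\zz_\sigma)/\sqrt2$. Let $\tau\mathbf0=\mathbf0$ and $\tau\mathbf1=-\mathbf1$. For $\mathbf s\in\{\mathbf0,\mathbf1\}$ and $p>0$ the description above gives
\begin{equation}\label{local}
\begin{array}{ll}
\text{(a)}&\Theta_{p+\frac12}\colon\ \no\,\mathbf s\mapsto\mathbf s\,\no,\quad\mathbf s\,\cro\mapsto\cro\,\mathbf s,\quad\text{and $\Theta_{-p-\frac12}$ reverses these;}\\[3pt]
\text{(b)}&\Theta_{p+\frac12}\colon\ \no\cro\mapsto\mathbf{01}+\mathbf{10},\qquad\Theta_{\frac12}\colon\ \zz_\pm\cro\mapsto\mathbf{01}\pm\mathbf{10};\\[3pt]
\text{(c)}&\Theta_0\colon\ \zz_\pm\,\mathbf s\mapsto\zz_\mp\,\tau\mathbf s;\\[3pt]
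\text{(d)}&\Theta_{-\frac12}\colon\ \mathbf s\,\no\mapsto\zz_+\,\mathbf s+\zz_-\,\tau\mathbf s.
\end{array}
\end{equation}

\begin{definition}
The vector $\bv(\la)\in\cE$ is the product of the following factors. Put $\mathbf0$ on each ray of $\underline\la$. Put $\mathbf{01}+\mathbf{10}$ on the ends of each undotted cup, and $\mathbf{01}-\mathbf{10}$ on the ends of each dotted cup. Keep the core symbols at positive vertices. If $\Diamond$ does not occur in $\la$, take $\zz_{\pi(\la)}$ as the initial letter.
\end{definition}

Each word in $\bv(\la)$ has $\defe(\la)$ letters $\mathbf1$, so the sets $A$ and $B$ have the required sizes.

\begin{lemma}\label{vrules}
Rules \textup{(a)--(d)} of Proposition~\ref{rules} hold with $\Theta_t$ and $\bv(\la)$ in place of $\theta_t$ and $P(\la)$.
\end{lemma}

\begin{proof}
By Definition~\ref{cups}, the rules have the following effect on cup diagrams. Rule (a) moves an end of an arc past a core symbol. Rule (b) inserts a cup, which is dotted exactly when $p=0$ and the old diagram has an odd number of dots. Rule (c) puts a dot on the cup at $\frac12$. Rule (d) starts from a diagram with $\pi=1$ and moves the left end of a cup from $0$ to $1$, once keeping and once toggling its dot. Toggling the dot on a cup changes $\pi$ and applies $\tau$ at the left end of the cup. So these are the formulas \eqref{local}.
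\end{proof}

\subsection{Characters of projective modules}

\begin{proof}[Proof of Proposition~\ref{B}]
Say that a projective module $P$ \emph{realises} $\bv\in\cE$ if $P$ is Laurent, $\chi(P)=\bv$, and $\dim\Hom(P,M)=\langle\bv,\chi(M)\rangle$ for all Laurent $M$. In that case $\theta_tP$ realises $\Theta_t\bv$, by \eqref{intertwine} and adjunction. If moreover $P\oplus P'$ realises $\bv+\bv'$, then $P'$ realises $\bv'$. We show by induction on $\defe(\la)$ that $P(\la)$ realises $\bv(\la)$.

Let $\defe(\la)=0$; this is the typical case of \cite{Ka}. The core determines the partition. In a module $M$ with this core, all singular weight vectors therefore have the height of $\wt(\la)$, and all vectors of that height are singular. They lie in the socle by Lemma~\ref{ss}(1), so the quotient of $M$ by its socle has no composition factors. Hence $P(\la)=L(\la)$.

The fraction $\Phi_{\wt(\la)+\rho}$ is in lowest terms. By Lemma~\ref{support}, the exponents in $D_g\ch_gL(\la)$ thus arise from $\wt(\la)+\rho$ by signed permutations of the $a_i$ and of the $b_j$. So $L(\la)$ is Laurent, and $D_g\ch_gL(\la)$ is a multiple of a single basis vector. Compare the coefficients of $e^{\wt(\la)+\rho}$. If $\la$ has sign $\kappa$, they are $1$ and $\kappa$ in the two characters and $\sqrt2$ in the two basis vectors, which gives the letter $\zz_\kappa=\zz_{\pi(\la)}$. If $\la$ has no sign, then none of these exponents is fixed by $\sigma$, so $\ch_\sigma L(\la)=0$, and for $g=1$ both coefficients are $1$. In either case $\chi(L(\la))=\bv(\la)$. The vectors $\bv(\la)$ with this core are orthonormal, and by Lemma~\ref{support} they are orthogonal to $\chi$ of any Laurent module with another core. Hence $\langle\bv(\la),\chi(M)\rangle=[M:L(\la)]$ for Laurent $M$, as required.

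Now let $\defe(\la)>0$. We use the rules of Proposition~\ref{rules} and Lemma~\ref{vrules}.

\emph{Case 1: $\la$ contains $\dn$ or $\Diamond$.} Some cup joins a pair $\dn\up$ or $\Diamond\up$ with only core symbols in between. By (a) we may move its right end until the two ends are adjacent. Then (b) obtains $\la$ from a label of smaller defect.

\emph{Case 2: $\la$ contains neither.} Then $\tail(\la)>0$. By (a) we may move the first $\up$ to the vertex $\frac12$ if $r$ is odd, and to the vertex $1$ if $r$ is even. Now apply (c), respectively (d). The other labels in these rules have the same defect and fall under Case 1.
\end{proof}

\subsection{The dimension formula}

\begin{proof}[Proof of Theorem~\ref{A}]
By Proposition~\ref{B} we have to compute $\langle\bv(\la),\bv(\mu)\rangle$. It is zero if the cores differ. If the cores agree but $\pi(\la)\neq\pi(\mu)$, it is zero because $\zz_+$ and $\zz_-$ are orthogonal.

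Otherwise it is a signed count of the ways to put $\mathbf0$ or $\mathbf1$ on the non-core vertices such that all rays carry $\mathbf0$ and every cup and cap has two different letters. Each dotted cup or cap with $\mathbf1$ at its left end contributes a factor $-1$. The letters alternate along each component of $\underline\la\overline\mu$, so the count is a product over the components.
\begin{itemize}
\item A non-propagating line has an odd number of cups and caps, and contributes $0$.
\item A propagating line contributes $\pm1$, and almost all of them contribute $1$.
\item A circle with $d$ dots has two labellings, and contributes $\pm(1+(-1)^d)$.
\end{itemize}
The product is a dimension, so it equals its absolute value. It is therefore $2^c$ if all lines are propagating and each of the $c$ circles has an even number of dots, and it is zero otherwise. Lemma~\ref{count} completes the proof.
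\end{proof}

\begin{example}
For $\OSp(3|2)$, the labels $(\varnothing,+)$, $((1),-)$ and $((2,1),-)$ have the vectors
\[
\zz_-(\mathbf{010}-\mathbf{100}),\qquad\zz_-(\mathbf{010}+\mathbf{100}),\qquad\zz_-(\mathbf{001}+\mathbf{010}),
\]
followed by zeros. The first two are orthogonal, and each has scalar product $1$ with the third. This is the fork of the quiver in \cite[Section II]{ES1}. Dividing by $D_1$ shows that the first two projectives have characters $(\bar x+\bar y)\big((\bar x+1)(\bar y+1)\mp1\big)$, and hence dimensions $32$ and $40$.
\end{example}

\end{document}
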